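\documentclass[aps,onecolumn,nofootinbib,amsfonts,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\kk{\langle k\rangle}

\begin{document}

\title{Stable dynamical dark energy via matter-gravity coupling, without new fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dynamical dark energy has recently been derived from the Markov-Mukhanov action, in which the coupling of dust to gravity depends on its density, and fitted to DESI distances. The fitted models turn out to have a squared sound speed between $-0.3$ and $-1.7$ today. We remove this instability without changing the fields or the expansion history, by letting the coupling depend also on the expansion rate of the dust and on a spatial gradient. Every flat expanding history, with or without phantom crossing, then has an action whose linear perturbations are free of ghosts and gradient instabilities at all wavenumbers. When the running Newton's constant is positive, we give explicit coefficients for which the growing mode is exactly scale independent, and we bound all other scalar modes relative to it. Dependence on the expansion rate alone is enough for the non-phantom fit. We prove that it cannot support a phantom phase if it switches off at high density and structure keeps growing.
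\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The $\Lambda$CDM model accounts for the expansion of the universe and for the growth of its structure with the same few parameters \cite{Planck}. Measurements by the Dark Energy Spectroscopic Instrument (DESI), combined with supernovae and the cosmic microwave background (CMB), now hint that dark energy evolves, possibly from a phantom phase with $w<-1$ to a non-phantom one \cite{DESI}. A theory of this evolution must also keep the successes of $\Lambda$CDM at the level of perturbations.

An economical proposal was made by Chakrabarty and Malafarina \cite{CM}. They use the action of Markov and Mukhanov (MM) \cite{MM}, where dust of density $\varepsilon$ couples to gravity through a function $\chi(\varepsilon)$. Expanding $\chi$ in $1/\varepsilon$ gives a cosmological constant followed by corrections with coefficients $\lambda_1,\lambda_2$. Their fits prefer $\lambda_1<0$ when one correction is kept, and allow a phantom crossing when both are kept. The approach has since been applied to sign-switching dark energy \cite{CO}. These constraints test only the background.

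Perturbations pose a serious problem. A coupling of this type is equivalent to a barotropic fluid in General Relativity (GR), see e.g.\ \cite{BJA}, and structure formation forces such a fluid to be almost indistinguishable from $\Lambda$CDM \cite{Sandvik}. At leading order in derivatives, even a fluid interacting with a superfluid cannot stably cross the phantom divide in the direction suggested by DESI \cite{BGJP}. Known ways around these obstacles change the content of the theory. They include solids \cite{solid}, constrained scalars with zero sound speed \cite{LSV,KL,silent}, additional scalar or vector fields \cite{LNR,Tsujikawa}, and minimally modified gravity \cite{VCDM}.

In this article we show that the metric and the dust are enough. We add to the MM coupling two terms, built from the dust variables, that vanish on the background. We obtain three results.
\begin{itemize}
\item[(i)] Every flat expanding MM history has a completion with no ghost and no gradient instability, also in the presence of baryons and radiation.
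\item[(ii)] If the running Newton's constant is positive and radiation is neglected, the new coefficients can be chosen so that the growing mode is known exactly and is scale independent. The other scalar modes obey an explicit bound that is uniform in the wavenumber.
\item[(iii)] The first term alone stabilizes the fit with $\lambda_1<0$. No ghost-free coupling $\chi(\varepsilon,\nabla_\mu u^\mu)$ that reduces to GR at high density can combine a phantom phase with growing structure, whereas the second term makes this possible.
\end{itemize}
Some ingredients are borrowed. A Lagrangian that depends on the rate of compression is familiar from shallow water and bubbly liquids \cite{GN,GT}. The operator $(\nabla_\mu u^\mu)^2$ appears as a small correction in the effective theory of relativistic fluids \cite{Ballesteros}. Stabilizing a phantom background with operators that vanish on it is an idea from scalar field cosmology \cite{CLNS,CDNV}. To our knowledge, the action below and results (i)--(iii) are new.

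We proceed as follows. Sec.~\ref{sec2} introduces the action and derives the background and perturbation equations. Sec.~\ref{sec3} proves the three results, Sec.~\ref{sec4} applies them to the fits of \cite{CM}, and Sec.~\ref{sec5} discusses their scope. The signature is $(-,+,+,+)$, we set $c=1$, and $M^2=1/(8\pi G_N)$.

\section{Cosmology from the extended Markov-Mukhanov action}\label{sec2}

We describe the dust by three comoving labels, so that the current $\sqrt{-g}\,\varepsilon u^\mu$ is identically conserved. With matter Lagrangian $-\varepsilon$, the MM action is
\be\label{SMM}
S_{\rm MM}=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R-\varepsilon\chi(\varepsilon)\right]+S_{\rm sp}.
\ee
Here $S_{\rm sp}$ contains optional spectators, such as baryons and radiation. They are minimally coupled perfect fluids with $\rho_s>0$ and $P_s=w_s\rho_s$, where $0\le w_s\le1$ is constant.

The coupled dust has effective density $\varepsilon\chi$ and pressure $P_{de}=\varepsilon^2\chi_{,\varepsilon}$. The induced dark energy density is $\varepsilon_{de}=\varepsilon(\chi-1)$ and the running Newton's constant is $G=G_N(\varepsilon\chi)_{,\varepsilon}$ \cite{CM}. It follows that
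\be\label{cs}
\varepsilon_{de}+P_{de}=\varepsilon\left(\frac{G}{G_N}-1\right),\qquad
c_s^2\equiv\frac{dP_{de}}{d(\varepsilon\chi)}=\frac{\varepsilon G_{,\varepsilon}}{G}.
\ee
Dark energy is therefore phantom when $G<G_N$. To leave this phase $G$ must increase while $\varepsilon$ decreases, which requires $c_s^2<0$. This is the obstruction of \cite{BGJP} in MM variables.

Let $\theta=\nabla_\mu u^\mu=-u^\mu\nabla_\mu\ln\varepsilon$, and let $\varepsilon_0$, $\rho_{s0}$ be today's mean densities. We define
\begin{align}
3M^2\cH^2(\varepsilon)&=\varepsilon\chi+\sum_s\rho_{s0}(\varepsilon/\varepsilon_0)^{1+w_s},\label{cH}\\
\Theta&=\tfrac13\theta-\cH(\varepsilon),\\
Q_\mu&=\tfrac13(\delta^\nu_\mu+u_\mu u^\nu)\left[\nabla_\nu\theta+f(\varepsilon)\cH(\varepsilon)\nabla_\nu\ln\varepsilon\right],
\end{align}
and consider the action
\be\label{S}
S=S_{\rm MM}+M^2\int d^4x\sqrt{-g}\left[3\beta(\varepsilon)\,\Theta^2+\kappa(\varepsilon)\,Q_\mu Q^\mu\right].
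\ee
This is Eq.~\eqref{SMM} with $\chi$ replaced by $\chi-M^2(3\beta\Theta^2+\kappa Q^2)/\varepsilon$. It is local and covariant, and it has the same fields and symmetries as $S_{\rm MM}$. The smooth functions $\beta,\kappa,f$ are chosen below, on the range of densities covered by the expanding phase, $\cH>0$. If spectators are present, their abundances enter Eq.~\eqref{cH} as constants of the action.

\subsection{Cosmology}

In a flat FRW universe with lapse $N$ we have $\varepsilon=\varepsilon_0/a^3$, $Q_\mu=0$ and $\theta=3H$, where $H=\dot a/(Na)$. The Lagrangian is $3M^2Na^3[-H^2-\cH^2+\beta(H-\cH)^2]$, and varying $N$ gives
\be\label{Fried}
(1-\beta)\,(H^2-\cH^2)=0 .
\ee
For $\beta<1$ this is exactly the MM Friedmann equation, with no new branch or integration constant. Since $\varepsilon\propto a^{-3}$, any smooth history $H(a)>0$ corresponds to some $\chi$.

From now on $t$ is cosmic time, the label $c$ denotes the coupled dust, and
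\be
W_c=4\pi G\varepsilon,\quad W_s=4\pi G_N(1+w_s)\rho_s,\quad
W=W_c+\sum_sW_s=-\dot H,\quad \Gamma=W+fH^2 .
\ee

\subsection{Perturbations}

For scalar modes of wavenumber $k\neq0$ we set $p=k/a$. We use ADM variables with $N=1+X/H$, $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $\sigma=\partial_iN^i$. For each fluid $I=c,s$, we write the time component of its conserved current as the background value times $1+3\zeta+S_I$, and its velocity as $u_{Ii}=\partial_iU_I$. To second order its number density is
\be
n_I/\bar n_I=(1+3\zeta+S_I)\,e^{-3\zeta}\left[1-(\partial_iU_I)^2/(2a^2)\right],
\ee
and conservation of the current gives $\sigma=3\dot\zeta+\dot S_I-p^2U_I$. We choose the slicing $S_c=0$. Since $H\ne0$, the gauge is fixed algebraically and no equation is lost. With $U\equiv U_c$ we have
\be\label{Us}
\sigma=3\dot\zeta-p^2U,\qquad U_s=U+\dot S_s/p^2 .
\ee

In units of $M^2a^3$, the second order parts of the Einstein-Hilbert and fluid Lagrangians are
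\begin{align}
L_{\rm EH}&=-3(\dot\zeta-X)^2+2(\dot\zeta-X)\sigma+p^2\Big(\zeta^2+\frac{2X\zeta}{H}\Big)
+9HX\zeta-18H\zeta\dot\zeta-\frac{27}{2}H^2\zeta^2,\\
L_{\rm fl}&=-9HX\zeta-\frac{27}{2}H^2\zeta^2+9W\zeta^2+W_cp^2U^2+L_{\rm sp},\\
L_{\rm sp}&=\sum_sW_s\Big(p^2U_s^2-\frac{2XS_s}{H}-w_sS_s^2\Big).
\end{align}
Integrating by parts turns $-18H\zeta\dot\zeta$ into $9(3H^2-W)\zeta^2$, so the terms in $\zeta^2$ and $X\zeta$ without gradients cancel. The new operators are squares, and we need them only at first order:
\be
\Theta=-X,\qquad Q_i=-\partial_iX-\Gamma u_i=-\partial_iq,\qquad q\equiv X+\Gamma U .
\ee
Using Eq.~\eqref{Us}, the quadratic action is $M^2\int dt\,a^3L$ with
\be\label{L}
L=3\dot\zeta^2-3(1-\beta)X^2-2p^2U(\dot\zeta-X)+p^2\Big(\zeta^2+\frac{2X\zeta}{H}\Big)
+W_cp^2U^2+\kappa p^2q^2+L_{\rm sp}.
\ee
The variables $X$ and $U$ are auxiliary and no higher time derivative appears. Varying $X$, $U$, $\zeta$ and $S_s$ gives
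\begin{align}
p^2(U+\zeta/H)&=3(1-\beta)X-\kappa p^2q+\sum_sW_sS_s/H,\label{EX}\\
\dot\zeta&=X+W_cU+\sum_sW_sU_s+\kappa\Gamma q,\label{EU}\\
(a\psi)^{\displaystyle\cdot}&=-a(\zeta+X/H),\qquad \psi\equiv U-3\dot\zeta/p^2,\label{Ez}\\
\dot U_s&=3Hw_sU_s-w_sS_s-X/H.\label{ES}
\end{align}

The other sectors are simple. Tensor modes do not enter $\Theta$ or $Q_\mu$ at first order, so they propagate as in GR. For vector modes $\Theta=0$ and $Q_i=-\Gamma u_i$. In terms of the transverse displacements $\pi_I^i$ and of $V_I^i=a(\dot\pi^i_I+N^i)$,
\be\label{LV}
L_V=\tfrac14k^2N^iN^i+(W_c+\kappa\Gamma^2)V_c^2+\sum_sW_sV_s^2 .
\ee
The momenta conjugate to $\pi_I^i$ are conserved, and the kinetic energy is positive if $W_c+\kappa\Gamma^2>0$.

\section{Matter-gravity induced stable dark energy}\label{sec3}

We assume $\beta<1$, $f\ge0$ and $\Gamma>0$, and consider two classes of completions:
\begin{itemize}
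\item[(a)] $\kappa=0$, $\beta>0$ and $W_c>0$;
\item[(b)] $\kappa>0$, $W_c+\kappa\Gamma^2>0$ and $\beta>-2\sqrt{\kappa(1-\beta)(W_c+\kappa\Gamma^2)}$.
\end{itemize}
Class (b) is available for every history, even where $G<0$. For example, one can take $\beta=0$, $f=1+W^2/H^4$ and $\kappa\Gamma^2=H^2+W_c^2/H^2$. Here and below, background functions of time are converted to functions of density through $\varepsilon=\varepsilon_0/a^3$.

Two polynomials in $p^2$ control the perturbations:
\begin{align}
\cD&=[1+\kappa(2\Gamma-W)]\,p^2+3(1-\beta)(W+\kappa\Gamma^2),\\
\cN&=\kappa p^4+3[\beta+\kappa(2\Gamma-W_c)]\,p^2+9(1-\beta)(W_c+\kappa\Gamma^2).\label{N}
\end{align}
Since $2\Gamma-W_c\ge2\Gamma-W=\Gamma+fH^2>0$, both are positive for all $p\ge0$ in either class.

\subsection{Absence of ghosts and gradient instabilities}\label{sec3a}

Define the quadratic form
\be
\cA_w(X,U)=-3(1-\beta)X^2+2p^2XU+wp^2U^2+\kappa p^2(X+\Gamma U)^2 ,
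\ee
whose determinant is $-p^2\{[1+\kappa(2\Gamma-w)]p^2+3(1-\beta)(w+\kappa\Gamma^2)\}$. The part of Eq.~\eqref{L} that is quadratic in $(\dot\zeta,\dot S_s,X,U)$ can be written as
\be
\mathcal T=3\left(\dot\zeta-\tfrac13p^2U\right)^2+\sum_sW_sp^2U_s^2+\cA_{W_c-p^2/3}(X,U).
\ee
The last form has determinant $-p^2\cN/3<0$. Hence $\mathcal T$ is nondegenerate and has exactly one negative eigenvalue. Its auxiliary block, obtained by setting $\dot\zeta=\dot S_s=0$, is $\cA_W$. This has determinant $-p^2\cD<0$, so it also has one negative eigenvalue.

Eliminating $X$ and $U$ leaves the Schur complement of that block as the kinetic matrix of $(\zeta,S_s)$. The signatures of a block and of its Schur complement add up to that of the full form. The kinetic matrix is therefore positive definite for every $k$. There is one scalar mode per fluid, and none is a ghost. Without spectators the coefficient of $\dot\zeta^2$ is
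\be\label{K}
K=\cN/\cD .
\ee

To control short wavelengths we pass to Newtonian gauge, which is reached by the time shift $\psi$. By Eq.~\eqref{Ez} the two metric potentials are equal. The potential, the velocity potentials and the spectator number contrasts are
\be
\Phi=-\zeta-H\psi,\qquad u=U-\psi,\qquad u_s=U_s-\psi,\qquad \delta_s=S_s-3H\psi ,
\ee
and the contrast of the coupled dust is $-3H\psi$. We substitute $\dot\zeta=p^2u/3$ and $X=q-\Gamma(u+\psi)$ in Eqs.~\eqref{EX} and \eqref{EU}, and find
\be\label{con}
\begin{aligned}
{}[\kappa p^2-3(1-\beta)]\,q+[p^2+3(1-\beta)\Gamma]\,u&=R_1\equiv\frac{p^2\Phi}{H}-3(1-\beta)\Gamma\psi+\sum_s\frac{W_sS_s}{H},\\
-(1+\kappa\Gamma)\,q+\left(\tfrac13p^2+\Gamma-W_c\right)u&=R_2\equiv-fH^2\psi+\sum_sW_su_s .
\end{aligned}
\ee
This system for $(q,u)$ has determinant $\cN/3$. In particular,
\be\label{u}
u=\frac{3}{\cN}\left\{[\kappa p^2-3(1-\beta)]R_2+(1+\kappa\Gamma)R_1\right\}.
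\ee
The remaining equations become
\be\label{evol}
\begin{aligned}
\dot\Phi&=-H\Phi-W_cu-\sum_sW_su_s-\kappa\Gamma q,&\qquad \dot\psi&=\Phi-X/H,\\
\dot u_s&=3Hw_su_s-w_s\delta_s-\Phi,&\qquad \dot\delta_s&=p^2u_s+3\dot\Phi .
\end{aligned}
\ee

In units $H_0=1$, let $\kk^2=1+k^2$ and
\be
E=|\Phi|^2+\frac{|\psi|^2}{\kk^4}+\sum_s\left[|u_s|^2+\left(\frac{a^2w_s}{\kk^2}+\frac1{\kk^4}\right)|\delta_s|^2\right].
\ee
We work on a compact time interval, and all constants below are independent of $k$. Both $R_1$ and $R_2$ are $O(\kk^2\sqrt E)$. The polynomial $\cN$ is bounded below by a positive multiple of $\kk^2$ in class (a), and of $\kk^4$ in class (b). In both cases Cramer's rule shows that $u$ and $\kappa q$ are $O(\sqrt E)$, while $X=O(\kk^2\sqrt E)$. Thus $\dot\Phi$ and $\dot\psi/\kk^2$ are $O(\sqrt E)$.

The only other terms of $\dot E$ that could grow with $k$ are the acoustic ones. They combine into
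\be
2w_s\left(\frac{k^2}{\kk^2}-1\right){\rm Re}(u_s^*\delta_s)=-\frac{2w_s}{\kk^2}{\rm Re}(u_s^*\delta_s)=O(E).
\ee
We conclude that $|\dot E|\le BE$, and hence
\be\label{Gron}
E(t_2)\le e^{B(t_2-t_1)}E(t_1),\qquad B\ \text{independent of }k .
\ee
The linear initial value problem is well posed and there is no gradient instability, whatever the sign of $c_s^2$. Together with Eq.~\eqref{LV}, this proves result (i). Only inequalities on $\beta,\kappa,f$ were used, so stability does not rest on a cancellation.

\subsection{Exact growth of structure}\label{sec3b}

Eq.~\eqref{Gron} does not yet say that structure grows at the right rate. Suppose now that $G>0$, that $G$ tends to a positive constant at high density, and that the only spectator, if any, is pressureless baryonic matter $b$. Then $a\propto t^{2/3}$ at early times, and we can define
\be\label{JD}
J(t)=\int_0^ta\,dt',\qquad D(t)=\int_0^t\frac{J}{a^3}\,dt' .
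\ee
We choose
\be\label{choice}
f=\frac{\dot D}{HD},\qquad \frac1{1-\beta}=a^2\Gamma D .
\ee
Clearly $f>0$, $\Gamma>0$ and $\beta<1$. The quantity $a/(1-\beta)=HJ+a^3WD$ has derivative $\dot a+(a^3W)^{\displaystyle\cdot}D$ and vanishes at $t=0$. Therefore
\be\label{beta}
\frac{\beta}{1-\beta}=\frac{4\pi\varepsilon_0}{a}\int_0^tD\,\dot G\,dt' .
\ee
If this is positive at all times we take $\kappa=0$, which is in class (a). Otherwise we take
\be\label{kappa}
\kappa=\frac{\beta^2+(\varepsilon_0/\varepsilon)^4}{(1-\beta)W_c},
\ee
which is in class (b). The second term in the numerator only serves to keep $\kappa$ positive at the zeros of $\beta$.

For every $k$, the equations then have the exact solution
\be\label{plus}
\zeta_+=1+\frac{k^2D}{3},\qquad U_+=-\frac{k^2D}{3H},\qquad X_+=-\Gamma U_+,\qquad q_+=S_{b+}=0 .
\ee
To check it, note that $\zeta_++HU_+=1$, so Eq.~\eqref{EX} reduces to the second of Eqs.~\eqref{choice}. Eq.~\eqref{EU} reduces to $\dot\zeta_+=-fH^2U_+$, which is the first. Eq.~\eqref{ES} follows from $H\dot U_+=\Gamma U_+$. Finally $\psi_+=U_+-J/a$, so Eq.~\eqref{Ez} reduces to $\dot J=a$.

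Multiplying by the primordial comoving curvature $\cR_k$, we get the comoving density contrast $\Delta=-3HU$, the velocity potential and the gravitational potential:
\be\label{obs}
\Delta=k^2D\,\cR_k,\qquad u=u_b=\frac Ja\,\cR_k,\qquad \Phi=-\left(1-\frac{HJ}{a}\right)\cR_k .
\ee
The growth is scale independent, with rate $f$, and the dust falls freely together with the baryons. These are the known solutions for a medium with no pressure perturbation \cite{HE,SV}. Here they arise for a fluid whose $c_s^2$ can be negative and of order one.

We now bound all the other scalar solutions, assuming $W_b\le\frac38W_c$. Write a general solution as $y(t)$ times the solution \eqref{plus}, with $y=\zeta/\zeta_+$, plus a remainder denoted by a tilde. Then $\tilde\zeta=0$ and $\tilde\Phi=-H\tilde\psi$, and the remainder obeys the constraints \eqref{con}. The momenta of $\zeta$ and $S_b$ are $-2M^2k^2a\psi$ and $2M^2a^3W_bU_b$. Conservation of the symplectic product with the solution \eqref{plus} shows that
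\be\label{C}
C=a^3DW_bS_b/H-3a\zeta_+\tilde\psi
\ee
is constant. With $u_+=J/a=a^2DfH$, define
\be
v=\frac{\tilde u_b}{u_+},\quad r=\frac{\tilde u}{u_+},\quad \xi=\frac{S_b}{3\zeta_+}-v,\quad
\nu=\frac{\dot\zeta_+}{\zeta_+},\quad j=\frac{HC}{3J\zeta_+}.
\ee
Thus $y$ is the amplitude of the growing mode, while $v$, $r$ and $\xi$ measure the remaining velocities and densities in units of that mode.

Since $(a\dot u_+)^{\displaystyle\cdot}=(a-HJ)^{\displaystyle\cdot}=WJ$, we have $\dot u_+/u_+=\alpha_c+\alpha_b$, where
\be
\alpha_c=\frac1J\int_0^tW_cJ\,dt'>0,\qquad \alpha_b=\frac1J\int_0^tW_bJ\,dt'=\frac{W_b}{fH}\ge0 .
\ee
Eq.~\eqref{C} reads $H\tilde\psi=u_+[\alpha_b(\xi+v)-j]$. The equations $\dot\zeta=p^2u/3$, $\dot u_b=-\Phi$ and $\dot S_b=p^2(u_b-u)$ then become
\be\label{yvx}
\dot y=\nu r,\qquad \dot v=-\alpha_cv+\alpha_b\xi-\nu r-j,\qquad \dot\xi=\alpha_cv-(\nu+\alpha_b)\xi+j .
\ee
The sources of the constraints are $\tilde R_1=u_+(1-\beta)\Gamma C/J$ and $\tilde R_2=u_+(fHj-W_b\xi)$, so Eq.~\eqref{u} gives
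\be\label{r}
r=\frac3\cN\left\{[\kappa p^2-3(1-\beta)](fHj-W_b\xi)+(1+\kappa\Gamma)(1-\beta)\frac{\Gamma C}{J}\right\}.
\ee

For either choice of $\kappa$ we have $\kappa p^4+3\beta p^2\ge-\frac94(1-\beta)W_c$. Using also $\Gamma\ge W_c$ in Eq.~\eqref{N}, we find
\be
\cN\ge\tfrac34W_c\left[9(1-\beta)(1+\kappa\Gamma)+3\kappa p^2\right].
\ee
Since $\zeta_+\ge1$ and $fH^2\le\Gamma$, it follows that
\be\label{rb}
|r|\le\frac{4W_b}{3W_c}|\xi|+\frac{8\Gamma|C|}{9W_cJ}\le\frac{|\xi|}2+\frac{\Gamma|C|}{W_cJ}.
\ee
Now let $\mathcal V=|y|+|v|+|\xi|$. The terms with $\alpha_c$ and $\alpha_b$ in Eqs.~\eqref{yvx} cannot increase $\mathcal V$, so $\dot{\mathcal V}\le2\nu|r|-\nu|\xi|+2|j|$ almost everywhere. With Eq.~\eqref{rb} and $0\le\nu\le fH$ we obtain
\be\label{Lyap}
\mathcal V(t_2)\le\mathcal V(t_1)+2|C|\int_{t_1}^{t_2}\left(\frac{f\Gamma}{W_c}+\frac13\right)\frac{H\,dt}{J}.
\ee
The integral contains neither $k$ nor $\beta$ nor $\kappa$. The constant $C$ is the amplitude of the decaying mode: where the new terms are negligible, Eq.~\eqref{r} gives $|C|/J\le3(|r|+|\xi|)$, and $J$ grows as $a^{5/2}$ in the matter era. Thus all scalar perturbations are bounded, uniformly in $k$, in units of the growing mode. This proves result (ii).

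\subsection{A bound on phantom behavior}\label{sec3c}

We now ask whether the gradient term could be dispensed with. Consider a single dust fluid with an arbitrary smooth Lagrangian $\mathcal L(\varepsilon,\theta)$, and a flat expanding solution $H=\cH(\varepsilon)$ with $W>0$. Expand
\be
\mathcal L=\mathcal L_0(\varepsilon)+\mathcal L_1(\varepsilon)\Theta+3M^2\beta(\varepsilon)\Theta^2+O(\Theta^3).
\ee
Any term $\mathcal L_1(\varepsilon)\theta$ is a divergence, because $\nabla_\mu[h(\varepsilon)u^\mu]=(h-\varepsilon h_{,\varepsilon})\theta$. The Friedmann equation fixes the remaining function of $\varepsilon$ to be $-3M^2\cH^2=-\varepsilon\chi$. For linear perturbations, Eq.~\eqref{S} with $\kappa=0$ is therefore the most general theory of this kind. Eq.~\eqref{K} becomes
\be\label{K0}
\frac K3=\frac{\beta p^2+3(1-\beta)W}{p^2+3(1-\beta)W}.
\ee
This is negative for some $p$ unless $0\le\beta\le1$, and in that range $0<K/3\le\beta+3W/p^2$.

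Let $\cR=\zeta+HU$. Eqs.~\eqref{EX} and \eqref{EU} give $p^2\cR=3(1-\beta)HX$, $\dot\cR=X+H\dot U$ and $H\dot\zeta+W\zeta=HX+W\cR$. Hence $p^2\cR=(3-K)(H\dot\zeta+W\zeta)$. Eq.~\eqref{Ez} reads $3H(a^3\dot\zeta)^{\displaystyle\cdot}=k^2(a\cR)^{\displaystyle\cdot}$. Combining the last two relations, we obtain the exact equation
\be\label{master}
\frac{d}{dt}\left[\frac K3\,a^3(H\dot\zeta+W\zeta)\right]=4\pi\varepsilon_0\,\dot G\,\zeta .
\ee
It displays the mechanism. The pressure force contributes $9Wc_s^2/K$ to the squared frequency. For $\beta=0$ this grows as $c_s^2p^2$, which is the gradient instability. For $\beta>0$ the inertia $K$ tends to $3\beta$, and the contribution stays finite.

Suppose that one mode has $\zeta>0$ and $\dot\zeta\ge0$ between $t_1$ and $t_2$. Since $3\zeta$ is the density contrast on flat slices, this says that the perturbation does not decay. Then $Y=\frac K3a^3(W+H\dot\zeta/\zeta)$ is positive, and Eq.~\eqref{master} gives $(a^3W-Y)^{\displaystyle\cdot}=Y\dot\zeta/\zeta\ge0$. Using $a^3W=4\pi\varepsilon_0G$ we conclude that
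\be\label{nogo}
\frac{G(t_2)}{G(t_1)}\ge1-\left[\left(\beta+\frac{3W}{p^2}\right)\left(1+\frac{H\dot\zeta}{W\zeta}\right)\right]_{t_1}.
\ee
Assume that the theory reduces to GR at high density, meaning $G\to G_N$ and $\beta\to0$. Assume also that modes of arbitrarily short wavelength have nonnegative, uniformly bounded growth rates $\dot\zeta/(H\zeta)$. Taking $k\to\infty$ and then $t_1\to0$ gives $G\ge G_N$ at all times. By Eq.~\eqref{cs}, dark energy is then never phantom. This is the negative part of result (iii).

\section{Consequences for the observed models}\label{sec4}

The models of \cite{CM} are defined, with $b_n=\lambda_n/\Omega_m^n$, by
\be
\frac{H^2}{H_0^2}=\frac{\Omega_m}{a^3}+\Omega_\Lambda\left(1+b_1a^3+b_2a^6\right),\qquad
\Omega_\Lambda=\frac{1-\Omega_m}{1+b_1+b_2}.
\ee
When all the matter is coupled, Eq.~\eqref{cs} gives
\be\label{Gfit}
\frac{G}{G_N}=1-\frac{\Omega_\Lambda}{\Omega_m}\left(b_1a^6+2b_2a^9\right),\qquad
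c_s^2\big|_{a=1}=\frac{2\Omega_\Lambda(b_1+3b_2)}{\Omega_m-\Omega_\Lambda(b_1+2b_2)}.
\ee
Tab.~\ref{tab} lists $c_s^2$ at the published central values, and it is negative in all four cases. Under the original action, a mode with $k=0.1\,h/{\rm Mpc}\simeq300H_0$ would grow today at a rate $|c_s|k>170H_0$.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
Model/Dataset & $\Omega_m$ & $\lambda_1$ & $\lambda_2$ & $c_s^2$ today & $\eta$\\ \hline
$\lambda_1$CDM, DD & $0.308$ & $-0.030$ & $0$ & $-0.39$ & $0.031$\\
$\lambda_1$CDM, PP & $0.306$ & $-0.025$ & $0$ & $-0.34$ & $0.026$\\
$\lambda_1\lambda_2$CDM, DD & $0.311$ & $0.092$ & $-0.030$ & $-1.65$ & $0.094$\\
$\lambda_1\lambda_2$CDM, PP & $0.307$ & $0.013$ & $-0.009$ & $-0.86$ & $0.046$\\ \hline
\end{tabular}
\caption{Central values from Table II of \cite{CM}, for the dataset combinations with DES-Dovekie (DD) and Pantheon+ (PP) supernovae. The last two columns follow by substitution in Eqs.~\eqref{Gfit} and \eqref{eta}, with $\eta$ rounded up.}
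\label{tab}
\end{table}

\subsection{Models}

\begin{itemize}
\item[(a)] $\lambda_1$CDM. For $\lambda_1<0$ and $\Omega_\Lambda>0$ we have $\dot G>0$, so Eq.~\eqref{beta} gives $0<\beta<1$ and the term $\Theta^2$ is sufficient. At early times $D\simeq2a/(5\Omega_mH_0^2)$ and
\be
\beta\simeq-\frac{18}{35}\,\frac{\Omega_\Lambda\lambda_1}{\Omega_m^2}\,a^6 ,
\ee
which is $0.12\,a^6$ for the DD fit. For $\lambda_1>0$ the model is phantom and falls under the bound of Sec.~\ref{sec3c}. The sign preferred by the data is therefore the one that admits the simpler completion.

\item[(b)] $\lambda_1\lambda_2$CDM. For $\lambda_1>0>\lambda_2$ the minimum of $G/G_N$ is $1-\Omega_\Lambda\lambda_1^3/(27\lambda_2^2)$, which is $0.978$ for DD and $0.999$ for PP. Since $G>0$, Eqs.~\eqref{choice} and \eqref{kappa} give a completion that is stable through the phantom crossing. The term $\Theta^2$ alone would not be enough. If the mode $k=0.1\,h/{\rm Mpc}$ grows as in GR at $z=9$, with negligible $\beta$, and does not decay afterwards, Eq.~\eqref{nogo} limits the fractional drop of $G$ to $\frac{15}{2}(aH/k)^2\simeq3\times10^{-4}$. The DD fit needs $2\times10^{-2}$.
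\end{itemize}
This completes result (iii). One may also leave the baryons uncoupled, keeping $\varepsilon_{de}(a)$ fixed. For a baryon fraction of $0.16$ all four fits have $W_b/W_c<0.2$, so Eq.~\eqref{Lyap} applies.

Radiation is included by adding it to Eq.~\eqref{cH} and keeping the same $\beta,\kappa,f$. The conditions of Sec.~\ref{sec3a} still hold, although the closed forms \eqref{obs} neglect radiation, as they do in $\Lambda$CDM. At early times the leading relative correction to $\cN$ at short wavelengths is of order $a^7k^2/H_0^2$. At recombination this is at most about $10^{-8}$ for $k\le10^3\,h/{\rm Mpc}$.

\subsection{Results}

The likelihoods used in \cite{CM} depend only on $H(z)$ and on standard physics before recombination. Their constraints on $\lambda_1$ and $\lambda_2$ therefore carry over to the completed models. These now also predict the linear growth, lensing potential and velocities through Eq.~\eqref{obs}, with no additional parameter.

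For example, the amplitude measured by redshift space distortions is
\be\label{fs8}
f\sigma_8\propto fD=\frac{1}{a^3H}\int_0^a\frac{da'}{H(a')} .
\ee
We compare it with that of a $\Lambda$CDM model with the same $H_0$, $\Omega_m$ and initial spectrum. With $x=a^3$,
\be
\frac{H^2}{H_{\Lambda{\rm CDM}}^2}-1=\Omega_\Lambda\,\frac{x(1-x)}{\Omega_m+(1-\Omega_m)x}\,(-b_1-b_2-b_2x).
\ee
On $0\le x\le1$ the fraction has maximum $(1+\sqrt{\Omega_m})^{-2}$. All four fits have $b_2\le0$ and $b_1+b_2\le0$, so the right hand side lies between $0$ and
\be\label{eta}
\eta=\frac{\Omega_\Lambda|b_1+2b_2|}{(1+\sqrt{\Omega_m})^2}.
\ee
Eq.~\eqref{fs8} then gives, at every $z\ge0$,
\be
\frac1{1+\eta}\le\frac{f\sigma_8}{(f\sigma_8)_{\Lambda{\rm CDM}}}\le1 .
\ee
The same bound holds for $D=\int fD\,d\ln a$. In the completed $\lambda_1$CDM fits, linear growth is thus suppressed by at most about three per cent, equally on all scales.

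\section{Discussions}\label{sec5}

The fitted MM models describe the observed distances, but their perturbations are violently unstable. We have shown that this can be repaired while keeping the main attraction of the framework, which is that dark energy is induced by the matter itself. Two derivative terms in the coupling leave the Friedmann equation unchanged and remove ghosts and gradient instabilities for every flat expanding history. This includes the phantom crossing of \cite{CM} and the smooth sign-switching histories of \cite{CO}. For $G>0$ the growth of structure is solved exactly. There is no conflict with \cite{Sandvik,BGJP}, whose arguments concern actions of leading order in derivatives.

We also found a theoretical distinction between the two models of \cite{CM}, which present distances do not separate well. The non-phantom model needs only a dependence of the coupling on the expansion rate. Under the assumptions of Sec.~\ref{sec3c}, a phantom phase needs more.

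The results have definite limits. The functions $\beta,\kappa,f$ are constructed from $\chi$ and are not derived from a microscopic theory. The new terms dominate at short wavelengths, so we have treated Eq.~\eqref{S} as an exact classical action and not as a truncated derivative expansion. The constraints \eqref{con} are elliptic on the cosmic time slices, so the medium responds instantaneously in its rest frame, as in the shallow water models of \cite{GN}. Our statements on stability and on the number of modes concern linear perturbations of flat FRW. The nonlinear initial value problem and the formation of halos remain open. Finally, we have made no new fit. Eq.~\eqref{obs} supplies the linear predictions needed to add growth and lensing data to the existing ones.

\end{document}
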